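\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Fs}{\mathcal F_\sigma}
\newcommand{\Xf}{\mathcal X}
\newcommand*{\set}[1]{\{#1\}}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\intro}[1]{\textbf{#1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\bd}{bd}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{proviso}{Proviso}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Locally o-minimal open cores,\\ one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fornasiero's characterization of the definably
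complete expansions of ordered fields whose open core is locally o-minimal.
It uses no dimension theory and no category theorem in more than one variable.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

We will be concerned with a theorem of Fornasiero \cite[Thm.~3.3]{For10}
(see also \cite{For13}): a definably complete expansion $\K$ of an ordered
field has locally o-minimal open core if and only if it defines no unbounded
closed discrete subset of~$\K$. The full statement has ten equivalent
conditions and three consequences. We recall it in \S\ref{sec:statement} and
prove all of it in \S\ref{sec:proof}.

Nine of the conditions are easily seen to be equivalent. The difficulty is to
deduce from them that every $\Fs$ subset of $\K^n$ is constructible. This way
of controlling the open core goes back to Miller and Speissegger \cite{MS99},
who worked over the reals, and to Dolich, Miller and Steinhorn \cite{DMS},
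who assumed uniform finiteness.

The proof in \cite{For10} is an induction on $n$ and on the ``full dimension''
of the set. It needs the Baire property of $\K^d$ and a definable
Kuratowski--Ulam theorem, both taken from \cite{FS}, and the results on the
dimension of unions and fibers that follow from them. Fujita \cite{Fuj}
extended the characterization to expansions of ordered groups, which we do not
consider. He proves the necessary category and dimension lemmas directly, and
then also argues by induction on the full dimension. Recently And\'ujar
Guerrero \cite{AG} obtained the constructibility of the open core from a
different hypothesis, $\mathrm{NTP}_2$, by way of a hereditary Baire property.

Here the dimension and category machinery is replaced by one lemma and one
induction on~$n$. Two changes make this possible.
\begin{enumerate}
\item We study an increasing family of closed sets instead of its union.
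We discard the points near which the family is eventually constant, and repeat
on what is left. The theorem comes down to the fact that in $\K^n$ nothing is
left after $n+1$ steps.
\item We slice only by coordinate hyperplanes, so that every exceptional set is
a subset of the line. The process commutes with slicing, except on a
pseudo-finite set of hyperplanes (\S\ref{sec:fibers}). By induction, what is
left after $n$ steps has pseudo-finite projection on \emph{every} axis. It is
therefore discrete, and the next step removes it (\S\ref{sec:derived}).
\end{enumerate}

Several ingredients are borrowed. The facts in \S\ref{sec:prelim} are known,
and Lemma~\ref{lem:local} is a variant of a local-to-global principle in
\cite[\S4]{For10}. The arguments in \S\ref{sec:easy} are essentially
Fornasiero's. He also shows, in \cite[\S5]{For10}, that a family with
pseudo-finite fibers becomes constant over some box. That closure generically
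commutes with taking fibers is a familiar theme; see the Main Lemma of
\cite{Mil05} and \cite[\S4.3]{For10}. Our derived sets are the definable
version of those behind Zalcwasser's convergence rank (see \cite{KL}), applied
to characteristic functions, and related iterations are used for constructible
sets in \cite{All,DM}. What is new, as far as we know, is the form of
Lemma~\ref{lem:fibers} and the induction in Proposition~\ref{prop:main}.
No result from these papers is used without proof.

\section{Conventions and notation}

\begin{proviso}
Throughout, $\K$ expands an ordered field and is \intro{definably complete}:
its non-empty bounded definable subsets have least upper bounds.
Parameters are allowed in all definitions.
\end{proviso}

We put $\abs x:=\max_i\abs{x_i}$ and $B(x,r):=\set{y:\abs{y-x}<r}$.
The space $\K^0$ is a single point.
We write $\cl X$ and $\interior X$ for closure and interior, and
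$\bd X:=\cl X\setminus\interior X$. For $S\subseteq\K\times\K^m$ and $a\in\K$,
the \intro{fiber} of $S$ over $a$ is $S_a:=\set{y:(a,y)\in S}$, and
$\pi:\K\times\K^m\to\K$ is the first coordinate.

Families $(X(t))$ are indexed by the positive elements $t$ of~$\K$.
The union of a definable increasing family is called \intro{$\Fs$} if the
members of the family are closed, and \intro{meager} if they are nowhere dense.
We call $\K$ \intro{Baire} if it is not a meager subset of itself.
A \intro{constructible} set is a Boolean combination of finitely many open sets.

A definable set is \intro{d-compact} when it is closed and bounded, and
\intro{pseudo-finite} when it is also discrete. Put
\[
N(a,t):=B(a,1/t)\setminus\set a\quad(a\in\K^n),\qquad
N(\infty,t):=\set{x\in\K^n:\abs x>t}.
\]
We say that $X$ \intro{accumulates} at $a\in\K^n\cup\set\infty$ if it meets
$N(a,t)$ for all~$t$. Thus a definable set is pseudo-finite iff it accumulates
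nowhere. In particular, definable subsets and finite unions of pseudo-finite
sets are pseudo-finite.

The \intro{open core} of $\K$ is the structure on $\K$ whose basic relations
are the definable open subsets of the spaces~$\K^n$. The order is open and the
graphs of $+$ and $\cdot$ are closed, so the open core is again a definably
complete expansion of the ordered field.

\section{Structures with locally o-minimal open core}\label{sec:statement}

\begin{definition}
We call $\K$ \intro{locally o-minimal} if, given a definable $f:\K\to\K$ and
$a\in\K$, there is $b>a$ such that $f$ has constant sign on $(a,b)$.
\end{definition}

By the substitution $x\mapsto a+1/x$, it is the same to ask for constant sign
near~$+\infty$.

\begin{remark}\label{rem:lmin}
$\K$ is locally o-minimal iff $\bd X$ is pseudo-finite for all definable
$X\subseteq\K$.
\end{remark}
\begin{proof}
Let $\K$ be locally o-minimal, and let $\chi$ be the characteristic function
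of~$X$. Apply the definition at $0$ to $\chi(a\pm x)$ and to $\chi(\pm1/x)$.
For each $a\in\K\cup\set\infty$ we get $t$ such that $\chi$ is constant on each
of the two intervals that form $N(a,t)$. So $\bd X$ does not accumulate at~$a$.
Conversely, by definable completeness an interval that misses $\bd X$ lies in
$X$ or in its complement. Apply this to the sets $\set{f>0}$ and $\set{f=0}$.
\end{proof}

We keep the numbering of the conditions in \cite{For10}.

\begin{thm}[Fornasiero]\label{thm:main}
These conditions on $\K$ are equivalent:
\begin{enumerate}
\item closed discrete definable subsets of $\K$ are pseudo-finite;
\item for all $n$, closed discrete definable subsets of $\K^n$ are pseudo-finite;
\item discrete definable subsets of $\K$ are pseudo-finite;
\item for all $n$, discrete definable subsets of $\K^n$ are pseudo-finite;
\item nowhere dense definable subsets of $\K$ are pseudo-finite;
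\item meager definable subsets of $\K$ are pseudo-finite;
\item nowhere dense definable subsets of $\K$ are discrete;
\item $\K$ has locally o-minimal open core;
\item definable increasing families of pseudo-finite subsets of $\K$ have
pseudo-finite union;
\item for all $n$, definable increasing families of pseudo-finite subsets of
$\K^n$ have pseudo-finite union.
\end{enumerate}
When they hold, $\K$ is Baire and, for all $n$, the $\Fs$ subsets of $\K^n$ are
constructible and the meager subsets of $\K^n$ are nowhere dense.
\end{thm}

\section{Preliminaries}\label{sec:prelim}

In this section none of the ten conditions is assumed.

\begin{fact}[{\cite[\S1]{Mil01}}]\label{fact:compact}
A definable decreasing family of non-empty d-compact subsets of $\K^n$ has a
common point. Coordinate projections of d-compact sets are d-compact.
\end{fact}
\begin{proof}
For $n=1$, a common point of the family $(C(t))$ is $\sup_t\min C(t)$.

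For the second assertion it is enough to forget one coordinate. Let
$C\subseteq\K^n\times\K$ be d-compact, and let $x$ be in the closure of its
projection to~$\K^n$. By the case just treated, the sets
$\cl\set{y:\exists x'\in B(x,1/t)\ (x',y)\in C}$ have a common point~$y$.
Then $(x,y)\in\cl C=C$.

The first assertion now follows by induction on~$n$: choose a point common to
the projections of the $C(t)$, and then a point common to the fibers over it.
\end{proof}

\begin{lemma}\label{lem:Fs}
The class of $\Fs$ sets contains all definable closed sets and all definable
open sets. It is closed under finite unions, intersections and products, and
under coordinate projections.
\end{lemma}
\begin{proof}
For a closed set take a constant family, and for an open set $U$ take the
closed sets $\set{x:B(x,1/t)\subseteq U}$. Unions, intersections and products
are computed term by term. For projections, replace $X(t)$ by
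$X(t)\cap[-t,t]^n$ and use Fact~\ref{fact:compact}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $Z\subseteq\K^n$ be bounded and let $f:Z\to\K^m$ be definable. If each
point of $\K^n$ has a definable neighbourhood $U$ with $f(Z\cap U)$
pseudo-finite, then $f(Z)$ is pseudo-finite. In particular, definable maps send
pseudo-finite sets to pseudo-finite sets.
\end{lemma}
\begin{proof}
Suppose that $f(Z)$ accumulates at~$a$. By Fact~\ref{fact:compact}, the sets
$\cl f^{-1}(N(a,t))$ have a common point~$z$. Every neighbourhood $U$ of $z$
meets every $f^{-1}(N(a,t))$, so $f(Z\cap U)$ accumulates at~$a$, contrary to
the hypothesis. If $Z$ is pseudo-finite, the hypothesis holds because $U$ can be
chosen to contain at most one point of~$Z$.
\end{proof}

\section{Proof of Thm.~\ref{thm:main}}\label{sec:proof}

\subsection{The elementary implications}\label{sec:easy}

$(1\Rightarrow10)$.
Let $(P(t))$ be a definable increasing family of pseudo-finite sets whose union
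accumulates at~$a$. If $a=\infty$, let $h(x):=\abs x$. Otherwise let
$h(x):=1/\abs{x-a}$, with $h(a):=0$. The sets $Q(t):=\set0\cup h(P(t))$ are
pseudo-finite by Lemma~\ref{lem:local}, and their union is unbounded. So
\[
M:=\set{\max Q(t):t>0}\subseteq[0,+\infty)
\]
is unbounded. Given $r>0$, choose $s$ with $\max Q(s)>r$. If $\max Q(t)\le r$
then $t<s$, and therefore $M\cap[0,r]\subseteq Q(s)$. Thus $M$ is closed and
discrete, contradicting~(1).

$(10\Rightarrow4)$ and $(9\Rightarrow3)$.
A discrete definable set $A$ is the increasing union of the sets
$\set{x\in A:\abs x\le t,\ A\cap B(x,1/t)=\set x}$. Each of these is bounded and
its points are at least $1/t$ apart, so it is pseudo-finite.

The implications $(4\Rightarrow2\Rightarrow1)$, $(10\Rightarrow9)$ and
$(3\Rightarrow1)$ are trivial. Hence (1)--(4), (9) and (10) are equivalent.

$(3\Rightarrow5)$.
Let $X\subseteq\K$ be definable and nowhere dense. We may assume that it is
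closed. Let $A$ be the set of midpoints of the intervals $(b,c)$ that miss $X$
and have $b,c\in X$. These intervals are pairwise disjoint, so $A$ is discrete,
hence pseudo-finite. Between any two points $x<x'$ of $X$ there is a point
of~$A$: pick $z\in(x,x')\setminus X$, and take $b:=\max(X\cap[x,z])$ and
$c:=\min(X\cap[z,x'])$. So $A$ accumulates wherever $X$ does, and $X$ is
pseudo-finite.

$(5\Rightarrow7)$ is trivial.

$(7\Rightarrow1)$.
If $A\subseteq\K$ is definable, closed, discrete and unbounded, then $0$ is the
only point of $\K$ at which $\set0\cup\set{1/x:0\ne x\in A}$ accumulates.
This set is therefore nowhere dense and not discrete.

So (5) and (7) are also equivalent to~(1). The same holds for~(6), which follows
from (5) and (9), and implies~(5).

$(8\Rightarrow1)$.
A closed discrete definable subset of $\K$ is definable in the open core and
equals its own boundary. Apply Remark~\ref{rem:lmin} to the open core.

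\begin{proviso}
In \S\S\ref{sec:fibers}--\ref{sec:end} we assume (1), and hence all the
conditions other than~(8).
\end{proviso}

\begin{lemma}\label{lem:line}
If $W\subseteq\K$ is $\Fs$, then $\bd W$ is pseudo-finite.
\end{lemma}
\begin{proof}
Let $W$ be the increasing union of the closed sets $W(t)$, and let
$V:=\interior W$. The sets $W(t)\setminus V$ are closed with empty interior.
So $W\setminus V$ is meager, hence pseudo-finite by~(6), and in particular
closed. Therefore $\bd W=(W\setminus V)\cup\bd V$. Since $V$ is open, $\bd V$ is
nowhere dense, hence pseudo-finite by~(5).
\end{proof}

\subsection{Closures and fibers}\label{sec:fibers}

\begin{lemma}\label{lem:fibers}
Let $(Y(t))$ be a definable decreasing family of subsets of $\K\times\K^m$, each
of which is~$\Fs$. For all $a\in\K$ outside a pseudo-finite set,
\[
\Bigl(\bigcap_t\cl Y(t)\Bigr)_a=\bigcap_t\cl\bigl(Y(t)_a\bigr).
\]
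\end{lemma}
\begin{proof}
The inclusion $\supseteq$ holds for every~$a$. Let $L:=\bigcap_t\cl Y(t)$ and
\[
Z(t):=\set{(a,y)\in L:\ \abs{(a,y)}\le t,\ Y(t)_a\cap B(y,2/t)=\emptyset}.
\]
This is a definable increasing family of bounded sets. If $y$ belongs to the
left-hand side but not to the right-hand side, then $(a,y)\in Z(t)$ for all
large~$t$. So by (9) it suffices to show that each $\pi(Z(t))$ is pseudo-finite.

Fix~$t$. By Lemma~\ref{lem:local}, it is enough to show that $\pi(Z(t)\cap U)$ is
pseudo-finite whenever $U=\K\times B(c,1/t)$ with $c\in\K^m$. The set
\[
W:=\pi(Y(t)\cap U)
\]
is $\Fs$ by Lemma~\ref{lem:Fs}. Let $(a,y)\in Z(t)\cap U$. Since
$(a,y)\in\cl Y(t)$ and $U$ is open, we have $a\in\cl W$. Since
$B(c,1/t)\subseteq B(y,2/t)$, we have $a\notin W$. Thus
$\pi(Z(t)\cap U)\subseteq\bd W$, which is pseudo-finite by Lemma~\ref{lem:line}.
\end{proof}

\subsection{Derived sets}\label{sec:derived}

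\begin{definition}
Let $\Xf=(X(t))$ be a definable increasing family of closed subsets of~$\K^n$,
with union~$X$. Its \intro{derived sets} $D^k=D^k(\Xf)$ are
\[
D^0:=\K^n,\qquad
D^{k+1}:=\bigcap_t\cl\bigl((D^k\cap X)\setminus X(t)\bigr).
\]
\end{definition}

The $D^k$ are definable and closed, and they decrease with~$k$. To pass from
$D^k$ to $D^{k+1}$ we remove the points near which $D^k\cap X(t)$ is eventually
constant.

\begin{proposition}\label{prop:main}
For every such family in $\K^n$, the set $D^{n+1}$ is empty.
\end{proposition}
\begin{proof}
Any given point lies outside $X\setminus X(t)$ once $t$ is large. So an isolated
point of $D^n$ does not belong to $D^{n+1}$, and it suffices to prove that $D^n$
is discrete. We use induction on~$n$. For $n=0$ there is nothing to prove.

Let $n>0$. For $a\in\K$, let $\Xf_a$ be the family $(X(t)_a)$ of closed subsets
of $\K^{n-1}$. Its union is~$X_a$. For each $k<n$, the sets
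$(D^k\cap X)\setminus X(t)$ decrease with~$t$ and are $\Fs$ by
Lemma~\ref{lem:Fs}. Apply Lemma~\ref{lem:fibers} to these $n$ families, and let
$E$ be the union of the $n$ exceptional sets. It is pseudo-finite. For
$a\notin E$ we obtain, successively for $k=0,1,\dots,n$,
\[
\bigl(D^k(\Xf)\bigr)_a=D^k(\Xf_a).
\]
By the inductive hypothesis in $\K^{n-1}$, we have $D^n(\Xf_a)=\emptyset$.
Hence $\pi(D^n)\subseteq E$.

The definition of the derived sets commutes with permutations of the
coordinates. So the projection of $D^n$ on every axis is pseudo-finite.
Thus $D^n$ lies in a product of $n$ discrete sets, and is discrete.
\end{proof}

\subsection{End of the proof}\label{sec:end}

\emph{$\Fs$ sets are constructible.}
Let $\Xf$ and $X$ be as above. We claim that
\[
X=\bigcup_{k=0}^n\Bigl(\cl(D^k\cap X)\setminus D^{k+1}\Bigr).
\tag{$*$}
\]
By Proposition~\ref{prop:main}, each point of $X$ lies in $D^k\setminus D^{k+1}$
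for some $k\le n$. This gives~$\subseteq$. Conversely, let
$x\in\cl(D^k\cap X)\setminus D^{k+1}$. For some $t$ we have
$x\notin\cl((D^k\cap X)\setminus X(t))$, and therefore
$x\in\cl X(t)=X(t)\subseteq X$.

\emph{Condition (8) holds.}
By $(*)$, the complement of an $\Fs$ set is a finite union of finite
intersections of definable open or closed sets. So it is $\Fs$, by
Lemma~\ref{lem:Fs}. Together with the rest of that lemma, this shows by
induction on formulas that every set definable in the open core is~$\Fs$.
Now Lemma~\ref{lem:line} and Remark~\ref{rem:lmin} give~(8).

\emph{Meager sets are nowhere dense.}
Let $X\subseteq\K^n$ be the union of a definable increasing family $(X(t))$ of
nowhere dense sets. Taking closures, we may assume that the $X(t)$ are closed.
Suppose that $X$ is dense in a non-empty open set~$G$. Then
$(G\cap X)\setminus X(t)$ is dense in $G$ for all~$t$. So $G\subseteq D^k$
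implies $G\subseteq D^{k+1}$. Hence $G\subseteq D^{n+1}=\emptyset$, a
contradiction.

In particular $\K$ is not meager, that is, $\K$ is Baire. \hfill\qedsymbol

\subsection{Further results}

Two more results of \cite{For10} follow quickly. The first characterizes
o-minimal open cores.

\begin{corollary}
The open core of $\K$ is o-minimal iff all closed discrete definable subsets of
$\K$ are finite.
\end{corollary}
\begin{proof}
Necessity is clear. If the condition holds, then so does~(1), and pseudo-finite
subsets of $\K$ are finite. By (8) and Remark~\ref{rem:lmin}, a subset of $\K$
definable in the open core has finite boundary. By definable completeness it is
a finite union of points and intervals.
\end{proof}

The second is proved in \cite[\S6.3]{For10} by a separate induction on the full
dimension, which relies on a monotonicity theorem.

\begin{corollary}
If $\K$ is locally o-minimal, then every definable $X\subseteq\K^n$ is a union
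of $n+1$ definable locally closed sets.
\end{corollary}
\begin{proof}
By Remark~\ref{rem:lmin}, all definable subsets of $\K$ have pseudo-finite
boundary. So (1) holds, and the proof of Lemma~\ref{lem:fibers} goes through
without the $\Fs$ hypothesis. Taking a constant family, we see that for each
definable $Y\subseteq\K\times\K^m$ we have $(\cl Y)_a=\cl(Y_a)$ outside a
pseudo-finite set of~$a$. Put
\[
C^0:=\K^n,\qquad C^{k+1}:=\cl(C^k\cap X)\cap\cl(C^k\setminus X).
\]
Isolated points of $C^k$ do not belong to $C^{k+1}$. For each~$k$, the formation
of $C^k$ commutes with taking fibers outside a pseudo-finite set. So the
induction of Proposition~\ref{prop:main} gives $C^{n+1}=\emptyset$. Finally,
$X\cap(C^k\setminus C^{k+1})=\cl(C^k\cap X)\setminus C^{k+1}$ is locally closed
for every $k\le n$, and these sets cover~$X$.
\end{proof}

\end{document}
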